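\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\pl}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hy}{\mathbb{H}^3}
\newcommand{\mr}{\mathbf{r}}
\newcommand{\mx}{\mathbf{x}}
\newcommand{\my}{\mathbf{y}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Proof of the Degenerate Weyl Theorem\\ in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lin and Wang that a smooth
$2$-sphere with Gauss curvature $K\geq-\kappa$ is isometric to a $C^{1,1}$
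surface in the hyperbolic space of curvature $-\kappa$. No earlier embedding
theorem is assumed, and neither Ricci flow nor uniformization is used. The
analytic input is linear elliptic theory and the inverse function theorem in
Banach spaces.
\end{abstract}

\section{Introduction}

Weyl asked whether every positively curved metric on $S^2$ is induced by an
embedding into $\R^3$. Nirenberg \cite{Nirenberg} and, by another method,
Alexandrov and Pogorelov (see \cite{Pog73}) showed that it is. For the
hyperbolic space $\Hy_{-\kappa}$ of curvature $-\kappa<0$, the corresponding
result is Pogorelov's:

\begin{thm*}[\cite{Pog64}]
Every smooth metric on $S^2$ whose Gauss curvature satisfies $K>-\kappa$ is
induced by a smooth embedding into $\Hy_{-\kappa}$.
\end{thm*}

The problem degenerates when equality is allowed. In $\R^3$, Guan--Li
\cite{GuanLi} and Hong--Zuily \cite{HongZuily} obtained $C^{1,1}$ embeddings
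for $K\geq0$, and Jiang--Shi \cite{JiangShi} recently showed that a $C^2$
embedding need not exist. In hyperbolic space, Chang--Xiao \cite{ChangXiao}
allowed $K=-\kappa$ at finitely many points. The general case is the main
theorem of Lin--Wang \cite{LinWang}, and it is the theorem we reprove.

\begin{thmA}
Every smooth metric $\bar\sigma$ on $S^2$ whose Gauss curvature satisfies
$K\geq-\kappa$ is induced by a $C^{1,1}$ embedding $S^2\to\Hy_{-\kappa}$. If
$K>-\kappa$ everywhere, the embedding can be taken smooth.
\end{thmA}

After multiplying both metrics by $\kappa$ we may assume $\kappa=1$. We do so
from now on and write $\Hy$ for $\Hy_{-1}$.

There are two known routes to Theorem A. Lin and Wang run the continuity
method along the normalized Ricci flow; the linear part of their argument was
later reworked by Li--Wang \cite{LiWang}. Alternatively, one can combine the
curvature estimate of \cite{LinWang}, found independently by Guan--Lu
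\cite{GuanLu}, with Pogorelov's theorem. The second route leaves the whole
existence theory inside a citation. We also use the continuity method, and we
prove all three of its steps, so that Pogorelov's theorem is obtained along
the way.

For connectedness, we join $\bar\sigma$ to the round metric by a line segment
and enlarge the metrics on the segment by constant factors. This restores the
inequality $K>-1$. It replaces the convergence theorem for the Ricci flow, the
uniformization theorem and the diameter estimate along the flow.

For openness, the obstacle is that the linearized embedding equation loses a
derivative. This has been handled by Nirenberg's iteration
\cite{Nirenberg,LinWang,LiWang} or by the Nash--Moser theorem
\cite{Hamilton}. We prescribe different data instead. Let $h$ be the second
fundamental form of the surface to be perturbed, and associate to a metric $g$
the pair
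\[
\big(\,g \bmod h,\ \ (K_g+1)\,dA_g\,\big).
\]
This pair determines $g$ locally. As a function of the embedding, it has a
triangular linearization with elliptic diagonal entries, and no derivative is
lost. The nonlinear terms never have to be written out or estimated.

For closedness, we maximize $(2\cosh\rho-1)\,h(e,e)$ over unit tangent vectors
$e$, where $\rho$ is the distance to a fixed point. The terms quadratic in
$\na h$ cancel exactly, and what remains is an explicit form of
\cite[Theorem B]{LinWang}.

\begin{thmB}
Suppose that a smooth immersion $S^2\to\Hy$ has nonnegative principal
curvatures and that its image lies in a closed ball of radius $R$. Then each
principal curvature $\lambda$ satisfies
\[
\lambda^2\leq(2\cosh R-1)^3\,Q,\qquad
Q=\max_{S^2}\big[(K+1)(K+3)+4|\na K|+|\na^2K|\big].
\]
\end{thmB}

The proof needs neither derivatives of eigenvalues nor a separate treatment of
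umbilic points. Higher derivatives are then estimated directly from the Gauss
formula, so the Darboux equation and the inradius bound of \cite{LinWang} are
not needed either. A reader willing to quote Pogorelov's theorem can apply it
to $(1+t)\bar\sigma$, and then needs only Lemma \ref{hadamard} and Section
\ref{sec:closed}.

Several ingredients are borrowed. Reducing the linearized equation modulo $h$
and passing to the adjoint follows Li--Wang \cite[\S3]{LiWang}. To show that
the adjoint is injective we use Blaschke's integral formula \cite{Blaschke},
carried over to $\Hy$ by the classical projective invariance of statics
(Darboux, Sauer); the Beltrami map serves a similar purpose in
\cite[\S6]{LiWang}. The gain of a derivative in the Gauss equation, on which
our openness argument rests, is also what makes Nirenberg's iteration work.
The closest precedent for our choice of data is Anderson's observation
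\cite{Anderson} that the conformal class and the mean curvature are elliptic
data for an immersion. Our data differ in being computable from the prescribed
metric. The proof of Theorem B is a maximum principle argument in the tradition
of Weyl and Pogorelov, as are those of \cite{ChangXiao,LinWang,GuanLu}. What
we have not found elsewhere are the path of metrics, the openness argument and
the form given here to the a priori estimates.

Section \ref{sec:convex} collects formulae and proves two lemmas on convexity
and regularity. Section \ref{sec:linear} treats the linearized equation.
Theorems A and B are proved in Section \ref{sec:main}. The appendix states the
standard results from analysis, labelled (A1)--(A4), that we use.

\section{Convex surfaces in hyperbolic space}\label{sec:convex}

Give $\R^{3,1}$ the product
$\langle x,y\rangle=-x^0y^0+\sum_{i=1}^3x^iy^i$, and let
\[
\Hy=\{x:\langle x,x\rangle=-1,\ x^0>0\},\qquad o=(1,0,0,0).
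\]
We regard a $C^3$ immersion $\mr:S^2\to\Hy$ as a vector-valued function. Let
$\sigma$ be its induced metric, $\nu$ a unit normal in $\Hy$, $h$ the second
fundamental form and $H=\tr_\sigma h$. Subscripts on functions denote
derivatives, and a semicolon denotes covariant differentiation with respect to
$\sigma$. The structure equations are
\begin{gather}
\mr_{;ab}=\sigma_{ab}\,\mr-h_{ab}\,\nu,\qquad \nu_a=h_a^b\,\mr_b,
\label{gauss}\\
\frac{\det h}{\det\sigma}=K+1=:k,\qquad h_{ab;c}=h_{ac;b}.
\label{codazzi}
\end{gather}
If $K>-1$, then $h$ is definite, and we always choose $\nu$ so that $h>0$.

Let $f=\mr^0$ and $n=\nu^0$, so that $f$ is the hyperbolic cosine of the
distance to $o$. Then
\begin{equation}\label{f}
f_{;ab}=f\sigma_{ab}-nh_{ab},\qquad f^2=1+|\na f|^2+n^2.
\end{equation}
The first identity is a component of \eqref{gauss}. The second is
$\langle o,o\rangle=-1$, expanded in an orthonormal basis
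$\mr,\mr_1,\mr_2,\nu$.

The Beltrami map $x\mapsto(x^1,x^2,x^3)/x^0$ is a diffeomorphism from $\Hy$
onto the open unit ball. It turns $\mr$ into an immersion $\mx:S^2\to\R^3$,
with $\mr=f\cdot(1,\mx)$.

\begin{defn}
A $C^1$ immersion $\mr$ is \emph{convex} if $\mx(S^2)$ lies on one side of
each of its tangent planes. In other words, for each $p$ the function
$\det\big(\mx-\mx(p),\mx_1(p),\mx_2(p)\big)$ does not take both signs.
\end{defn}

An immersion that is a $C^1$ limit of convex immersions is clearly convex. The
next lemma is Hadamard's classical argument, arranged so that it applies to
such limits (compare \cite[\S4.3]{JiangShi}). We use twice that a local
diffeomorphism $S^2\to S^2$ is a covering map and hence bijective.

\begin{lem}\label{hadamard}
\textup{(a)} A smooth immersion $S^2\to\Hy$ with $K>-1$ is convex.

\textup{(b)} A convex $C^1$ immersion is an embedding, and there is a point
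$\mx_0\in\R^3$ for which $\det(\mx-\mx_0,\mx_1,\mx_2)$ vanishes nowhere.
\end{lem}

\begin{proof}
(a) Fix $p$. The function $\langle\mr,\nu(p)\rangle/f$ is an affine function
of $\mx$. It vanishes at $p$ together with its differential, and by
\eqref{gauss} its Hessian there is $-h/f$. Hence the Euclidean second
fundamental form of $\mx$ is definite, and the Gauss map of $\mx$ is
bijective. Each height function therefore has exactly two critical points,
which must be its maximum and its minimum. This is convexity.

(b) A closed surface cannot be immersed in a plane, so the convex hull of
$\mx(S^2)$ has an interior point $\mx_0$. Tangent planes support the hull, so
none of them contains $\mx_0$. This is the assertion about the determinant. It
implies that $(\mx-\mx_0)/|\mx-\mx_0|$ is a local diffeomorphism $S^2\to S^2$.
Hence $\mx$ is injective.
\end{proof}

\begin{lem}\label{regularity}
Let $\sigma$ be a smooth metric with $K>-1$. Then every $C^3$ isometric
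immersion $\mr:(S^2,\sigma)\to\Hy$ is smooth. If $\sigma$ ranges over a
$C^\infty$-compact set of such metrics, a uniform $C^2$ bound on $\mr$ implies
a uniform $C^m$ bound for each $m$.
\end{lem}

\begin{proof}
In local coordinates, \eqref{gauss} reads
$\pl_a\pl_b\mr=\Gamma^d_{ab}\mr_d+\sigma_{ab}\mr-h_{ab}\nu$. Apply $\pl_c$ and
contract with the inverse of $h$. By \eqref{codazzi} we have
$(h^{-1})^{ab}\pl_ch_{ab}=\pl_c\log(k\det\sigma)$, and so
\begin{equation}\label{third}
(h^{-1})^{ab}\pl_a\pl_b\,\mr_c
=(h^{-1})^{ab}\pl_c\big(\Gamma^d_{ab}\mr_d+\sigma_{ab}\mr\big)
-2\nu_c-\big(\pl_c\log(k\det\sigma)\big)\nu .
\end{equation}
We view this as a scalar linear elliptic equation for each component of
$\mr_c$. Its coefficients and right side involve the given metric and at most
two derivatives of $\mr$. If $\mr\in C^{m,\beta}$ with $m\geq2$, they lie in
$C^{m-2,\beta}$, and (A4) gives $\mr\in C^{m+1,\beta}$ with an estimate. Thus
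$\mr$ is smooth.

In the situation of the second assertion, $h$ is bounded and $\det h$ is
bounded away from zero. So \eqref{third} is uniformly elliptic with bounded
right side. By (A3), $\mr$ is bounded in $C^{2,\beta}$ for some
$\beta\in(0,1)$, and the preceding induction gives the remaining bounds.
\end{proof}

\section{The infinitesimal deformations}\label{sec:linear}

Throughout this section $\mr$ is a smooth immersion with $K>-1$, and
$\alpha\in(0,1)$ is fixed. Write a variation of $\mr$ as
$\tau=v^a\mr_a+\eta\nu$. By \eqref{gauss}, the induced metric has first
variation
\begin{equation}\label{variation}
\langle\mr_a,\tau_b\rangle+\langle\mr_b,\tau_a\rangle
=v_{a;b}+v_{b;a}+2\eta h_{ab}.
\end{equation}
Let $E=\mathrm{Sym}^2T^*S^2/\R h$, a vector bundle of rank two, and let $\pi$
be the projection onto $E$. Applying $\pi$ to \eqref{variation} removes $\eta$
and leaves
\[
Lv=\pi(v_{a;b}+v_{b;a}).
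\]

\begin{prop}\label{onto}
The operator $L:C^{3,\alpha}(TS^2)\to C^{2,\alpha}(E)$ is surjective.
\end{prop}

We first deal with the adjoint equation.

\begin{lem}\label{stress}
A smooth symmetric tensor $T^{ab}$ with $T^{ab}{}_{;a}=0$ and
$T^{ab}h_{ab}=0$ vanishes identically.
\end{lem}

\begin{proof}
By \eqref{gauss}, $T^{ab}\mr_{;ab}=(\tr T)\mr$, and in particular
$T^{ab}f_{;ab}=(\tr T)f$. As $T$ is symmetric and divergence free,
\[
\big(T^{ab}(f\mr_b-f_b\mr)\big)_{;a}=T^{ab}(f\mr_{;ab}-f_{;ab}\mr)=0 .
\]
Now $f\mr_b-f_b\mr=f^2(0,\mx_b)$. Hence the three components of
$f^2T^{ab}\mx_b$ are divergence free vector fields. Closed $1$-forms on $S^2$
are exact, so there is a smooth map $\my:S^2\to\R^3$ which satisfies, in
oriented orthonormal frames $e_1,e_2$,
\[
\my_1=-f^2T^{2b}\mx_b,\qquad \my_2=f^2T^{1b}\mx_b .
\]
Take $\mx_0$ from Lemma \ref{hadamard} and consider the $1$-form
$\theta=\det(\mx-\mx_0,\my,d\my)$. We have
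\begin{align*}
d\theta(e_1,e_2)
&=\det(\mx_1,\my,\my_2)-\det(\mx_2,\my,\my_1)+2\det(\mx-\mx_0,\my_1,\my_2)\\
&=f^2(T^{12}-T^{21})\det(\mx_1,\my,\mx_2)
+2f^4\det T\,\det(\mx-\mx_0,\mx_1,\mx_2).
\end{align*}
The first term is zero, and Stokes' theorem gives
\[
\int_{S^2}f^4\det T\,\det(\mx-\mx_0,\mx_1,\mx_2)\,dA_\sigma=0 .
\]
The last determinant has a strict constant sign. In a principal frame with
principal curvatures $\lambda,\mu>0$, we have $\lambda T^{11}+\mu T^{22}=0$.
Therefore $\det T=-\frac{\lambda}{\mu}(T^{11})^2-(T^{12})^2$, which is
negative wherever $T\neq0$. It follows that $T=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{onto}]
The symbol of $L$ at $\xi\neq0$ is $v\mapsto\pi(\xi_av_b+\xi_bv_a)$. For
$v\neq0$ the tensor $\xi_av_b+\xi_bv_a$ is nonzero and has nonpositive
determinant, so it is not a multiple of $h$. Both bundles have rank two, hence
$L$ is elliptic. The dual bundle $E^*$ consists of the symmetric tensors
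$T^{ab}$ with $T^{ab}h_{ab}=0$, and the formal transpose of $L$ is
$T\mapsto-2T^{ab}{}_{;a}$. This is injective by Lemma \ref{stress}, so (A1)
applies.
\end{proof}

\section{Isometric embeddings into $\Hy$}\label{sec:main}

Let $\bar\sigma$ be a smooth metric on $S^2$ with $K\geq-1$.

\subsection{Connectedness}

\begin{lem}\label{path}
There is a smooth family of metrics $\sigma_t$, $0\leq t\leq1$, such that
$\sigma_0=\bar\sigma$, the metric $\sigma_1$ is that of a geodesic sphere in
$\Hy$, and $K_{\sigma_t}>-1$ for $t>0$.
\end{lem}

\begin{proof}
Let $g_t=(1-t)\bar\sigma+t\,g_{S^2}$, where $g_{S^2}$ is the unit round
metric. Its curvature is a smooth function on $[0,1]\times S^2$, so
$K_{g_t}\geq-1-Mt$ for some $M>0$. Put $\sigma_t=(1+2Mt)g_t$. For $t>0$,
\[
K_{\sigma_t}\geq-\frac{1+Mt}{1+2Mt}>-1 .
\]
The map $p\mapsto(\sqrt{2+2M},\sqrt{1+2M}\,p)$ induces $\sigma_1$.
\end{proof}

Define
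\[
I=\{t\in(0,1]:\sigma_t\text{ is induced by a smooth immersion }S^2\to\Hy\}.
\]
Then $1\in I$. We shall show that $I$ is open and closed in $(0,1]$, and then
let $t$ tend to zero.

\subsection{Openness}

The openness of $I$ is a consequence of the next theorem.

\begin{thm}\label{open}
Suppose that $\sigma$ has $K>-1$ and is induced by a smooth immersion
$\mr:S^2\to\Hy$. Then every smooth metric $\sigma'$ sufficiently close to
$\sigma$ in $C^{3,\alpha}$ is also induced by a smooth immersion into $\Hy$.
\end{thm}

\begin{proof}
We keep $h$, $E$, $\pi$ and $L$ fixed, as defined by $\mr$. For a metric $g$
set
\[
\omega(g)=(K_g+1)\frac{dA_g}{dA_\sigma},\qquad
\Psi(g)=\big(\pi g,\ \omega(g)\big).
\]
Composition with a smooth function acts smoothly on H\"older spaces. Thus
$\Psi$ is a smooth map from $C^{2,\alpha}$ metrics to
$C^{2,\alpha}(E)\times C^{0,\alpha}$.

\medskip\noindent\emph{Step 1: $\Psi$ is injective near $\sigma$.}
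Under a variation $q$ of $\sigma$, the standard formulae
\[
2K'=q_{ab}{}^{;ab}-\Delta\tr q-K\tr q,\qquad 2(dA)'=(\tr q)\,dA
\]
give $2\omega'(q)=q_{ab}{}^{;ab}-\Delta\tr q+\tr q$. The tensor
$P^{ab}=H\sigma^{ab}-h^{ab}$ is positive definite, and it is divergence free
by \eqref{codazzi}. Therefore
\begin{equation}\label{J}
\omega'(2\eta h)=-(P^{ab}\eta_b)_{;a}+H\eta=:J\eta .
\end{equation}
The operator $J$ is elliptic and formally self-adjoint. It is injective,
because $H>0$ and $\int\eta J\eta=\int(P^{ab}\eta_a\eta_b+H\eta^2)$. By (A1),
$J:C^{m+2,\alpha}\to C^{m,\alpha}$ is an isomorphism for every $m\geq0$.

The derivative of $\Psi$ at $\sigma$ is $q\mapsto(\pi q,\omega'(q))$. Here
$\pi$ is surjective with kernel $\{2\eta h:\eta\in C^{2,\alpha}\}$, and by
\eqref{J} the map $\omega'$ takes this kernel isomorphically onto
$C^{0,\alpha}$. So the derivative is an isomorphism. By (A2), $\Psi$ is
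injective on a $C^{2,\alpha}$ neighborhood $U$ of $\sigma$.

\medskip\noindent\emph{Step 2: immersions realize all nearby data.}
For $\tau=v^a\mr_a+\eta\nu$ small in $C^{3,\alpha}$, the map
\[
\mr^\tau=\frac{\mr+\tau}{\sqrt{1-\langle\tau,\tau\rangle}}
\]
is a $C^{3,\alpha}$ immersion into $\Hy$. Let $g^\tau$ and $h^\tau$ be its
fundamental forms, and restrict $\tau$ to an open neighborhood $V$ of zero on
which $g^\tau\in U$. By the Gauss equation,
\[
\omega(g^\tau)=\frac{\det h^\tau}{\sqrt{\det g^\tau\,\det\sigma}} .
\]
The right side involves only two derivatives of $\tau$. Consequently
$\Phi(\tau)=\Psi(g^\tau)$ is smooth as a map
\[
\Phi:V\longrightarrow C^{2,\alpha}(E)\times C^{1,\alpha},
\]
with one more derivative in the second factor than in Step 1. By
\eqref{variation} and \eqref{J}, its derivative at zero has the form
\[
(v,\eta)\longmapsto(Lv,\ Nv+J\eta).
\]
Here $N:C^{3,\alpha}(TS^2)\to C^{1,\alpha}$ is bounded, being a partial
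derivative of the second component of $\Phi$. Since $L$ is surjective by
Proposition \ref{onto} and $J:C^{3,\alpha}\to C^{1,\alpha}$ is surjective, so
is the derivative of $\Phi$. By (A2), $\Phi(V)$ contains a neighborhood of
$\Psi(\sigma)$ in $C^{2,\alpha}(E)\times C^{1,\alpha}$.

\medskip
If $\sigma'$ is close to $\sigma$ in $C^{3,\alpha}$, then $\sigma'\in U$ and
$\Psi(\sigma')$ belongs to this neighborhood. Thus
$\Psi(g^\tau)=\Psi(\sigma')$ for some $\tau\in V$, and Step 1 gives
$g^\tau=\sigma'$. The immersion $\mr^\tau$ is smooth by Lemma
\ref{regularity}.
\end{proof}

\subsection{Closedness}\label{sec:closed}

\begin{proof}[Proof of Theorem B]
Move the center of the ball to $o$, and put $w=2f-1$ and $B=wh$. By \eqref{f},
\begin{equation}\label{w}
\max\{1,\,|n|,\,|\na f|\}\leq f\leq w\leq 2\cosh R-1 .
\end{equation}
Let $B(e,e)$ attain its maximum over the unit tangent bundle at
$e_1\in T_pS^2$, and complete $e_1$ to an orthonormal basis. At $p$ we then
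have $h_{12}=0$, $h_{11}=\lambda\geq\mu=h_{22}\geq0$ and $\lambda\mu=k$.
Extend the basis by parallel transport along the geodesics from $p$. Along
these geodesics, derivatives of components are covariant derivatives. So at
$p$, where all the following formulae are evaluated,
\[
B_{11;a}=0,\qquad B_{11;aa}\leq0\qquad(a=1,2).
\]
Differentiate $wk=B_{11}h_{22}-wh_{12}^2$ twice in the direction $e_1$. Since
$B_{11;1}=0$,
\begin{equation}\label{one}
\mu B_{11;11}=(wk)_{;11}-w\lambda h_{22;11}+2w(h_{12;1})^2 .
\end{equation}
Next differentiate $B_{11}=wh_{11}$ twice in the direction $e_2$. The
condition $B_{11;2}=0$ says that $\lambda w_2=-wh_{11;2}$, so
\begin{equation}\label{two}
\lambda B_{11;22}=\lambda^2w_{;22}+w\lambda h_{11;22}-2w(h_{11;2})^2 .
\end{equation}
The Codazzi equation and the Ricci identity give
\[
h_{12;1}=h_{11;2},\qquad
h_{11;22}-h_{22;11}=h_{12;12}-h_{12;21}=K(\lambda-\mu).
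\]
When we add \eqref{one} and \eqref{two} the squares cancel, and we obtain
\[
0\geq(wk)_{;11}+\lambda^2(w_{;22}+Kw)-Kkw .
\]
By \eqref{f}, $w_{;11}=2f-2n\lambda$ and $w_{;22}=2f-2n\mu$. The weight was
chosen so that $2f+Kw=1+kw$. Substituting,
\[
0\geq\lambda^2+k\,\big(w\lambda^2-4n\lambda+2f-Kw\big)+4f_1K_1+wK_{;11}.
\]
By \eqref{w} we have $w\lambda^2-4n\lambda\geq w(\lambda^2-4\lambda)\geq-4w$
and $|f_1|\leq w$. Also $2f\geq w$ and $k\geq0$. Hence
\[
\lambda^2\leq w\big(k(K+3)+4|\na K|+|\na^2K|\big)\leq wQ\qquad\text{at }p.
\]
Finally, $w\geq1$, so every unit vector $e$ at every point satisfies
\[
h(e,e)^2\leq B(e,e)^2\leq(w\lambda)^2(p)\leq w(p)^3Q\leq(2\cosh R-1)^3Q .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $t_j\in I$ converge to $s\in[0,1]$. Choose smooth immersions $\mr^{(j)}$
that induce $\sigma_{t_j}$ and whose images contain $o$. The metrics
$\sigma_t$, $0\leq t\leq1$, form a compact family, so their diameters and
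their constants $Q$ are bounded. The images therefore lie in a fixed ball, and
Theorem B bounds the second fundamental forms uniformly. Unit tangent vectors
of $\Hy$ over this ball form a bounded subset of $\R^4$. Hence the first
derivatives of $\mr^{(j)}$ and the normals are bounded as well, and
\eqref{gauss} shows that the sequence $\mr^{(j)}$ is bounded in $C^2$.

Suppose that $K_{\sigma_s}>-1$. By Lemma \ref{regularity} and the
Arzel\`a--Ascoli theorem, a subsequence converges smoothly to an immersion
inducing $\sigma_s$. This applies to every $s>0$, so $I$ is closed in $(0,1]$.
It is also open and nonempty, hence $I=(0,1]$.

We may now take $s=0$. By the $C^2$ bound, a subsequence of $\mr^{(j)}$
converges in $C^1$ to a $C^{1,1}$ map $\mr:S^2\to\Hy$. This map induces
$\bar\sigma$, so it is an immersion. The $\mr^{(j)}$ are convex by Lemma
\ref{hadamard}(a), hence so is $\mr$, and Lemma \ref{hadamard}(b) shows that
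$\mr$ is an embedding. If $K_{\bar\sigma}>-1$, the previous paragraph applies
to $s=0$ too, and $\mr$ is smooth.
\end{proof}

\appendix
\section{Standard results from analysis}

In the following statements $m\geq0$ is an integer, and H\"older exponents lie
in $(0,1)$.

\begin{itemize}
\item[(A1)] \emph{Fredholm alternative} \cite[Appendix]{Besse}. Let $D$ be a
linear elliptic operator of order $l$ with smooth coefficients, acting between
vector bundles over a closed manifold. If the formal transpose of $D$ has no
nonzero smooth solution, then $D:C^{m+l,\alpha}\to C^{m,\alpha}$ is
surjective.

\item[(A2)] \emph{Inverse function theorem and its surjective form}
\cite{Graves}. Let $F$ be a $C^1$ map from a neighborhood of a point $x$ in a
Banach space to another Banach space. If $F'(x)$ is surjective, then the image
of every neighborhood of $x$ contains a neighborhood of $F(x)$. If $F'(x)$ is
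bijective, then $F$ is also injective near $x$.
\end{itemize}

For the last two results, let $u$ be a bounded $C^2$ solution of
$a^{ij}\pl_i\pl_ju=\varphi$ on a disk $\Omega\subset\R^2$, where the symmetric
matrix $(a^{ij})$ has eigenvalues in $[\Lambda^{-1},\Lambda]$. Let $\Omega'$
be a smaller concentric disk.

\begin{itemize}
\item[(A3)] \emph{Morrey--Nirenberg estimate} \cite[Theorem 12.4]{GT}. There
are constants $\beta=\beta(\Lambda)$ and $C=C(\Lambda,\Omega,\Omega')$ such
that
\[
\|u\|_{C^{1,\beta}(\Omega')}
\leq C\big(\sup_\Omega|u|+\sup_\Omega|\varphi|\big).
\]

\item[(A4)] \emph{Schauder estimates} \cite[Theorems 6.2 and 6.17]{GT}. If
$a^{ij},\varphi\in C^{m,\beta}(\overline\Omega)$, then
$u\in C^{m+2,\beta}(\overline{\Omega'})$. Its norm is bounded in terms of $m$,
$\beta$, $\Lambda$, the two disks, $\sup_\Omega|u|$ and the $C^{m,\beta}$
norms of $a^{ij}$ and $\varphi$.
\end{itemize}

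\begin{thebibliography}{99}

\bibitem{Anderson} M. T. Anderson, \emph{Elliptic regularization of the
isometric immersion problem}, arXiv:1702.05623.

\bibitem{Besse} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{Blaschke} W. Blaschke, \emph{\"Uber affine Geometrie XXIX: Die
Starrheit der Eifl\"achen}, Math. Z. 9 (1921), 142--146.

\bibitem{ChangXiao} J.-E. Chang and L. Xiao, \emph{The Weyl problem with
nonnegative Gauss curvature in hyperbolic space}, arXiv:1209.4665.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial
Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{Graves} L. M. Graves, \emph{Some mapping theorems}, Duke Math. J. 17
(1950), 111--114.

\bibitem{GuanLi} P. Guan and Y. Y. Li, \emph{The Weyl problem with nonnegative
Gauss curvature}, J. Differential Geom. 39 (1994), 331--342.

\bibitem{GuanLu} P. Guan and S. Lu, \emph{Curvature estimates for immersed
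hypersurfaces in Riemannian manifolds}, Invent. Math. 208 (2017), 191--215;
arXiv:1604.06150.

\bibitem{Hamilton} R. S. Hamilton, \emph{The inverse function theorem of Nash
and Moser}, Bull. Amer. Math. Soc. 7 (1982), 65--222.

\bibitem{HongZuily} J. Hong and C. Zuily, \emph{Isometric embedding of the
2-sphere with non negative curvature in $\R^3$}, Math. Z. 219 (1995),
323--334.

\bibitem{JiangShi} X. Jiang and Y. Shi, \emph{Sharp regularity in the
degenerate Weyl problem}, arXiv:2612.34009.

\bibitem{LiWang} C. Li and Z. Wang, \emph{The Weyl problem in warped product
space}, arXiv:1603.01350.

\bibitem{LinWang} C.-Y. Lin and Y.-K. Wang, \emph{On isometric embeddings into
anti-de Sitter space-times}, arXiv:1401.6026.

\bibitem{Nirenberg} L. Nirenberg, \emph{The Weyl and Minkowski problems in
differential geometry in the large}, Comm. Pure Appl. Math. 6 (1953),
337--394.

\bibitem{Pog64} A. V. Pogorelov, \emph{Some results on surface theory in the
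large}, Advances in Math. 1 (1964), 191--264.

\bibitem{Pog73} A. V. Pogorelov, \emph{Extrinsic Geometry of Convex Surfaces},
Transl. Math. Monographs 35, Amer. Math. Soc., 1973.

\end{thebibliography}

\end{document}
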